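# Adaptive Filters from Write-Once Slots

Claude

*Autonomous unpublished manuscript*

## Abstract

An approximate membership query data structure (AMQ) is *adaptive* if no strategy of queries and updates lets an adversary produce a false positive with probability above $\varepsilon$. Bender, Farach-Colton, Goswami, Johnson, McCauley, and Singh proved two theorems about such structures. With occasional access to remote storage, $(1+o(1))\,n\log(1/\varepsilon)+O(n)$ local bits and constant time per operation suffice. Without remote storage, $\Omega(\min\{n\log n,\,n\log\log u\})$ bits are necessary.

We give short proofs of both theorems. The upper bound uses a new filter in which each slot has its own fingerprint function and is written only once. The lower bound uses a one-loop attack and a union bound over states.

## 1 Introduction

An AMQ, such as a Bloom filter [6], represents a set $\mathcal S$ of at most $n$ keys from a universe $\mathcal U$ of size $u$. It accepts every member of $\mathcal S$, and accepts any other key with probability at most $\varepsilon$. Typically it sits in local memory and screens queries to a remote dictionary $\mathbf D$, so that each false positive wastes a remote access.

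*Adaptive AMQs.* A classical AMQ repeats its mistakes, so one false positive gives an adversary as many as it wants. Bender et al. [4] required the bound $\varepsilon$ to survive any interaction. They showed that this needs a large state, but that most of the state can be remote. Their *broom filter* consults the remote part only when $\mathbf D$ is being accessed anyway.

*The original proof.* The broom filter repairs a false positive by lengthening a fingerprint. It keeps its fingerprints prefix-free, retains parts of deleted fingerprints, and copies these parts to later insertions. The analysis bounds two kinds of extra bits, both globally and in every short range of the table. Two different table layouts then handle large and small $\varepsilon$. We know of no other proof of the full theorem; Section 7 discusses later filters.

*Write-once slots.* Our filter hashes keys to buckets. Each bucket issues numbered slots, each slot has its own fingerprint function, and no slot is reused. To repair a false positive, we remove the key that caused it and put it back in a new slot. The analysis has three parts.

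1. Any comparison between a negative query and a slot is either fresh or a repeat of a mismatch. This gives the false-positive bound even if the adversary knows every key's bucket.
2. A lookup also answers Present on a coin toss, with probability $\Theta(\varepsilon)$. This keeps the adversary from learning much about buckets, so one balls-and-bins argument bounds the space.
3. Removing a key also renews the oldest key in its bucket. The occupied slots therefore have nearly consecutive numbers and can be checked together in constant time.

There is no prefix invariant, no fingerprint outlives its key, and one layout serves every $\varepsilon$. We use an ordinary exact dictionary, as [4] does, and a memory allocator that is proved in Appendix A. We use no lemma from [4] and no existing filter.

## 2 Preliminaries

We work in the model of [4]. Logarithms are base 2.

**Definition 1 (AMQ).** An AMQ has a local state $\mathbf L$, a remote state $\mathbf R$, and a private infinite random string $\rho$. Its operations are deterministic given $\rho$.

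- $\mathrm{Lookup}(x)$ answers Present or Absent, and must answer Present if $x\in\mathcal S$. It may read and change $\mathbf L$ only.
- $\mathrm{Insert}(x)$, for $x\notin\mathcal S$ and $|\mathcal S|<n$, and $\mathrm{Delete}(x)$, for $x\in\mathcal S$, may use both states.
- $\mathrm{Adapt}(x)$ may use both states. It is called after each *false positive*, that is, each lookup of a key $x\notin\mathcal S$ that answers Present.

A lookup of a key outside $\mathcal S$ is called *negative*.

**Definition 2 (Sustained false-positive rate).** An adversary performs any number of insertions, deletions, and lookups, seeing only the answers. It then names a key, and wins if a final lookup of that key is a false positive. The AMQ has *sustained false-positive rate* $\varepsilon$ if no adversary wins with probability above $\varepsilon$.

*Cost model.* We count word-RAM operations on $\mathbf L$, and dictionary queries and updates of $O(1)$ words each on $\mathbf R$. As in [4], the upper bound assumes $u=\mathrm{poly}(n)$, so we may take words to have $\Theta(w)$ bits, where $w=\lceil\log n\rceil$. A time or space bound holds *with high probability* (w.h.p.) if it holds throughout any polynomially long interaction with probability $1-1/\mathrm{poly}(n)$. The false-positive guarantee places no limit on the length of the interaction.

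*Hash functions.* Hash functions are ideal: their values are read from $\rho$, at unit cost per word. Counters in $\mathbf L$ locate the unused parts of $\rho$, which supply fresh hash functions and coins. We assume nothing else about the adversary.

*Standard tools.* Let $X$ be a sum of at most $T$ indicators, each equal to 1 with probability at most $p$ given the earlier ones. A union bound over sets of $\lceil h\rceil$ indicators gives

$$\Pr[X\ge h]\le (eTp/h)^{\lceil h\rceil}\le 2^{-h}\qquad\text{whenever } h\ge 6Tp. \tag{1}$$

**Fact 3** ([9]). *An exact dictionary on $k$ keys can be kept in $O(k+\sqrt n)$ words. Its answers are always correct. On any sequence of operations independent of its random bits, each insertion, deletion, and query takes $O(1)$ time w.h.p.*

The $\sqrt n$ term pays for dummy keys, which make the failure probability polynomially small in $n$ even when $k$ is small.

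**Fact 4** ([10]; proved in Appendix A). *An array of $M\le \mathrm{poly}(n)$ strings of $O(w)$ bits each, whose total length never exceeds $B$, can be kept in $B+O(M\log w+w^4)$ bits. Reading or replacing a string takes $O(1)$ time.*

## 3 Results

We prove the two theorems of [4]. The first is the lower bound.

**Theorem 5.** *Fix a constant $\varepsilon<1$ and let $u>n^4$. No AMQ with sustained false-positive rate $\varepsilon$ keeps its whole state within $\frac13 n\min\{\log n,\log\log u\}$ bits w.h.p.*

*More precisely, against an adversary that makes $O(n)$ operations, the state stays this small with probability at most $\frac{2\varepsilon}{1+\varepsilon}+o(1)$. If the bound $\varepsilon$ holds for each negative lookup conditioned on the earlier answers, this probability is $O(n^{-1/2})$.*

The second is the main theorem.

**Theorem 6.** *For every capacity $n$ and every $\varepsilon\in(0,1)$, there is an AMQ with sustained false-positive rate $\varepsilon$ and the following costs.*

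- ***Local work.*** *Every operation takes $O(1)$ time w.h.p.*
- ***Local space.*** *$\mathbf L$ occupies $(1+o(1))\,n\log(1/\varepsilon)+O(n)$ bits w.h.p.*
- ***Remote accesses.*** *Each deletion and each false positive causes $O(1)$ queries and updates to $\mathbf R$ in the worst case. An insertion writes the new key with an $O(\log n)$-bit tag, and makes no other remote access.*

*The cost of insertions.* In [4], an insertion is said to update $\mathbf R$ with probability at most $\varepsilon$. That count has to leave out the write that records the new key, which accompanies the insertion into $\mathbf D$. The broom filter needs this write for its reverse lookups, and Corollary 13 shows that $\Omega(n)$ remote writes per $n$ insertions are unavoidable. Counted in the same way, our insertions access $\mathbf R$ with probability zero.

## 4 Write-Once Filters: Defining Slots

This section describes the filter and contains all of its probabilistic analysis. Section 5 lays it out in memory.

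Let $r=\lceil\log(3/\varepsilon)\rceil$. If $r$ exceeds a large enough constant times $w$, an exact local dictionary already satisfies Theorem 6. So assume $r=O(w)$. Set

$$(\lambda,K)=\begin{cases}(2,\ \lceil 2\log w\rceil)&\text{if } r\le\sqrt w,\\ (\lceil w^{1/4}\rceil,\ 8)&\text{otherwise,}\end{cases}\qquad N=5n,\qquad m=24\lambda N .$$

This section uses only that $\lambda\ge2$ and $w^2\le\lambda^K=O(w^2)$.

### 4.1 Tables and Slots

A *table* has $m$ buckets and its own hash functions. These give each key $x$ a bucket $\beta(x)$ and a string $f_1(x)f_2(x)\cdots f_{w^2}(x)$ of *blocks*, each of $r+K$ bits. All these values are uniform and independent.

Each bucket issues *slots* numbered $1,2,\dots$, and its *counter* is the number issued so far. A slot is issued to a single key, its *owner*. It is *live* until it is killed, and *dead* from then on.

The *rank* of a slot is the number of live slots in its bucket just after it is issued. A live slot with number $s$, rank $i$, and owner $y$ stores the first $r+i$ bits of $f_s(y)$. A key $x$ *matches* this slot if $\beta(x)=\beta(y)$ and $f_s(x)$ begins with the stored bits.

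The $j$th oldest live slot of a bucket has rank at least $j$, because the older ones were live when it was issued. Hence, in every bucket,

$$\sum_{\text{live slots}}2^{-(r+\mathrm{rank})}\le 2^{-r}. \tag{2}$$

The local state consists of an *old* table, a *new* table, and an exact dictionary called the *stash*. Each key of $\mathcal S$ has one location, either a live slot or the stash.

The remote state is a log of *records* of the form (key, location), indexed by key and by slot. A record is *current* until its key leaves that location. One remote query finds the location of a key or the owner of a slot.

### 4.2 Operations

We use three subroutines.

- **Place$(y)$.** If the bucket of $y$ in the new table has $K$ live slots or has counter $w^2$, put $y$ in the stash. Otherwise issue that bucket's next slot to $y$. In both cases append a record to the log.
- **Evict$(y)$.** Kill the slot of $y$, or take $y$ out of the stash. Mark its record as no longer current.
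- **Remove$(y)$.** Evict $y$. If $y$ had a slot and that bucket still has a live slot, let $z$ own the oldest one. Evict $z$ and then place $z$.

The operations are as follows.

- **Lookup$(x)$.** Toss a fresh coin that shows heads with probability $2^{-r}$. Answer Present if it shows heads, if $x$ is in the stash, or if $x$ matches a live slot in either table. Otherwise answer Absent.
- **Insert$(y)$.** Place $y$.
- **Delete$(y)$.** Remove $y$, and then *tick*.
- **Adapt$(x)$.** Order the live slots in the two buckets of $x$ by age. If $x$ matches any of them, let $y$ own the first match, remove $y$, and place $y$. In any case, *tick*.

There are no false negatives, since a key matches its own slot.

*Ticks and phases.* Ticks gradually empty the old table. A *phase* lasts for $n$ ticks. Each tick processes and erases the next four records written in the previous phase, or as many as remain. If a record is current, its key is evicted and placed. Then, if the record names a bucket that has no live slot, that bucket's counter is reset to zero.

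After the $n$th tick, the two tables exchange roles, and the table that becomes new receives fresh hash functions.

**Observation 7.** *A phase contains at most $n$ false positives and at most $4n$ placements.*

*Proof.* Suppose the phase has $d$ deletions. It then has at most $n-d$ false positives and at most $n+d$ insertions. Apart from its tick, a deletion makes at most one placement and a false positive at most two. The ticks make at most $n$ placements in total, because at most $n$ records are current when the phase begins. The sum is at most $(n+d)+d+2(n-d)+n=4n$. ∎

So $n$ ticks process every record of the previous phase. Each used bucket of the old table is reset by the time its last record has been processed. The old table is therefore blank when it is reused, and every key of $\mathcal S$ was last placed in the current or the previous phase.

### 4.3 Sustained False-Positive Rate

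**Lemma 8.** *Conditioned on the interaction so far, a negative lookup answers Present with probability at most $\varepsilon$.*

*Proof.* Fix the adversary's coins and the bucket functions of all tables. Reveal the blocks only as they are needed:

- A placement reveals the block whose prefix it stores.
- A negative lookup of $x$ goes through the live slots of its two buckets in order of age. It reveals the corresponding blocks of $x$, and stops at the first match.

Adapt needs no further comparisons, and neither does a lookup of a key in $\mathcal S$. The revealed blocks and the past coins thus determine the execution so far. Given them, the other blocks are uniform.

Let $x\notin\mathcal S$, and consider a live slot, numbered $s$, in one of the buckets of $x$. This slot has only ever had one owner, and that owner is not $x$. So if $f_s(x)$ has been revealed, an earlier negative lookup compared $x$ with this very slot. That comparison was a mismatch, since otherwise Adapt would have killed the slot. If $f_s(x)$ has not been revealed, it matches with probability $2^{-(r+\mathrm{rank})}$.

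By (2), each table produces a match with probability at most $2^{-r}$. Adding the coin gives $3\cdot2^{-r}\le\varepsilon$. ∎

Applied to the adversary's final lookup, the lemma gives sustained false-positive rate $\varepsilon$.

### 4.4 Space Bounds for Ranks and the Stash

We must show that the adversary cannot crowd the buckets. Fix a phase, and let $H(x)=(\beta(x),f_1(x),f_2(x),\dots)$ denote the hash values of $x$ in its new table. Fix all randomness, including the adversary's, except $H$ and the coins of this phase's lookups.

A key becomes *exposed* the first time in the phase that it is placed or is a false positive. By Observation 7, at most $N$ keys are exposed. The *transcript* lists the operations and answers of the phase, and we add $H(x)$ to it just after $x$ becomes exposed. Updates, including Adapt, evaluate $H$ only on exposed keys. So the transcript determines the contents of the tables, the stash, and the log.

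**Lemma 9.** *Suppose $x$ has just become exposed. Conditioned on the transcript before $H(x)$ is added, $\Pr[\beta(x)=b]\le4/m$ for every bucket $b$.*

*Proof.* Consider a transcript in which $x$ is not yet exposed. Besides fixing $H$ on the exposed keys, it constrains the randomness through its answers:

- An answer Absent to a key $z$ says that the coin showed tails and, separately, that $H(z)$ matched no slot live at the time.
- A false positive concerns an exposed key, so it constrains at most that lookup's coin.
- A lookup of a key in $\mathcal S$ imposes no constraint.

Each constraint involves just one of the independent variables. Therefore $H(x)$ has its original distribution, conditioned on the event $E$ that it matched no live slot during the earlier negative lookups of $x$. The event $E$ holds whenever $\beta(x)$ avoids the buckets of all exposed keys. Thus $\Pr[E]\ge1-N/m\ge1/2$, and

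$$\Pr[\beta(x)=b\mid E]\le 2/m .$$

This proves the lemma when the transcript determines that $x$ is exposed next. That covers a placement of $x$, and also a negative lookup of $x$ that matches in the old table.

In the remaining case, the next step is a negative lookup of $x$ with no match in the old table. We must condition further on the event $A$ that it answers Present. The coin alone gives $\Pr[E\cap A]\ge\frac12\cdot2^{-r}$. By (2), $\Pr[A\mid\beta(x)=b]\le2\cdot2^{-r}$. Hence

$$\Pr[\beta(x)=b\mid E\cap A]\le\frac{(1/m)\cdot2\cdot2^{-r}}{\frac12\cdot2^{-r}}=\frac4m. \qquad∎$$

**Lemma 10.** *W.h.p., the ranks of all live slots sum to $O(n)$ and the stash holds $O(n/w)$ keys.*

*Proof.* It suffices to bound the contribution of the placements in one phase. Give an exposed key *height* $j$ if exactly $j$ keys with the same bucket were exposed before it. We claim that w.h.p., for each $0\le j\le K$, at most $N/\lambda^j$ keys have height at least $j$.

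The case $j=0$ is clear. A key gets height at least $j+1$ only by landing in a bucket that already contains a key of height $j$. As long as the claim for $j$ has not been violated, Lemma 9 bounds the probability of this by

$$\frac4m\cdot\frac N{\lambda^j}=\frac1{6\lambda^{j+1}} .$$

By (1), the probability that the claim holds for $j$ and fails for $j+1$ is at most $2^{-N/\lambda^{j+1}}=2^{-\Omega(n/w^2)}$. A union bound over $j$ and over the phases proves the claim.

Let the *load* of a bucket be its number of exposed keys. By the claim, at most $N/\lambda^j$ buckets have load above $j$, for $j\le K$. A bucket of load $k$ has at most $\min(k,K)$ live slots, each of rank at most $\min(k,K)$. So the ranks sum to at most

$$\sum_{\text{buckets}}\min(\mathrm{load},K)^2\le\sum_{j<K}(2j+1)\frac{N}{\lambda^j}=O(n).$$

A key is stashed only if its bucket has load above $K$ or has counter $w^2$. Buckets of load above $K$ contain at most $(K+1)N/\lambda^K$ exposed keys in total. At most $4n/w^2$ other buckets reach counter $w^2$, and each has at most $K$ exposed keys. Altogether $O(Kn/w^2)=O(n/w)$ distinct keys are stashed. ∎

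## 5 Write-Once Filters: Implementing Slots

### 5.1 Encoding Buckets

The *window* of a bucket runs from its oldest live slot to the last slot issued. It is empty if no slot is live.

**Lemma 11.** *A window has at most $2K$ slots.*

*Proof.* Windows in the old table only shrink, so consider the new table. Its slots are killed only by Remove.

Let $s$ be the oldest live slot of a bucket. When $s$ was issued, at most $K-1$ older slots were live. Every later call to Remove on this bucket kills one of them as its second eviction, since $s$ survives. So there have been at most $K$ such calls, counting one in progress. Each kills at most one slot newer than $s$. The window thus has at most $K$ dead slots and at most $K$ live ones. ∎

Encode a bucket by its counter, its window length, and then the slots of its window in order. A dead slot is encoded by the integer 0, and a live slot by its rank followed by its stored bits. Each integer $v$ is written in a self-delimiting code of $O(\log(v+2))$ bits.

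By Lemma 11, each bucket takes $O(\log w+K(r+K))$ bits. Its length is also at most

$$r\cdot(\text{number of live slots})+O(1+\text{counter}+\text{sum of live ranks}).$$

The two tables together have at most $n$ live slots, and their counters sum to at most $8n$. By Lemma 10, the total length is at most $nr+O(m)$ w.h.p.

### 5.2 Performance

*Proof of Theorem 6.* Concatenate the bucket encodings in *groups* of $K$. For either choice of $K$, a group has $O(w)$ bits. Store the groups of both tables in one array using Fact 4.

Store the stash using Fact 3. Its answers are exact, so the operations it receives are independent of its own random bits. By Lemma 10 it takes $O(n)$ bits w.h.p. If any high-probability bound fails, the filter uses more time or space, but its answers do not change.

*Space.* The total is
$$nr+O\bigl(m+(m/K)\log w\bigr).$$
If $r\le\sqrt w$, the second term is $O(n)$. Otherwise it is $O(nw^{1/4}\log w)=o(nr)$. Since $r\le\log(1/\varepsilon)+3$, the space bound follows.

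*Time.* Besides using the stash, an operation performs $O(1)$ bucket tasks. These are reading the window's endpoints, issuing or killing a slot, resetting a counter, and finding the first slot that a key $x$ matches. The last task needs the blocks $f_s(x)$ for $s$ in the window. By Lemma 11, these are at most $2K(r+K)=O(w)$ consecutive bits, so they can be read in constant time.

If $r\le\sqrt w$, a group and these blocks together have $O(\sqrt w\log^2w)=o(\log n)$ bits. Each task is then a lookup in a precomputed table of $n^{o(1)}$ bits. If $r>\sqrt w$, then $K=8$ and a group has $O(1)$ fields. We process them one at a time, decoding the $O(\log w)$-bit integers by table lookup.

*Remote accesses.* Insert calls Place once, which appends one record and reads nothing remote. Delete and Adapt each read, write, or erase $O(1)$ records.

Lemma 8 supplies the sustained false-positive rate. ∎

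## 6 A Lower Bound on the Total State

### 6.1 The Adversary

The attack has integer parameters $t\le T$.

1. Insert a uniformly random $n$-set $\mathcal S$ in increasing order.
2. Draw a list of $t$ independent uniform keys from $\mathcal U$.
3. Repeat $T$ times, or until the list is empty: look up a uniformly random remaining entry, and discard it if the answer is Absent.

The attack *succeeds* if it makes $T$ lookups and all of them are negative. At least $T-t$ of these are then false positives. To play the game of Definition 2, the adversary stops at a uniformly random one of the $T$ steps and names the entry it was about to look up. So for an AMQ with sustained false-positive rate $\varepsilon$,

$$(1-t/T)\Pr[\text{success}]\le\varepsilon. \tag{3}$$

### 6.2 Analysis

A small state leaves many keys that might belong to $\mathcal S$. We show that no small local state reached by the attack rejects more than a few such keys on the list. The list therefore never runs out.

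**Lemma 12.** *Let $a,\ell\ge0$. Fix $\rho$ and a set $\Sigma$ of at most $2^{(a+1/2)n}$ states. Call a run* small *if the state after the insertions lies in $\Sigma$ and $\mathbf L$ has at most $\ell$ bits from then on. Put*
$$h=2^{-a}t/8,\qquad k=8\ell/\log u+1 .$$
*If $nt^2\le u^{3/4}$ and $h^2\ge6kT$, then the probability that the run is small and the attack fails is $O(2^{-n/2}+u^{-1/8}+e^{-h/2})$.*

*Proof.* *Many entries might be members.* For a state $\sigma$, let $F(\sigma)$ be the union of all $n$-sets whose insertion in increasing order produces $\sigma$. If $\mathcal S$ produces $\sigma$, then $\mathcal S\subseteq F(\sigma)$. So the probability of producing some $\sigma\in\Sigma$ with $|F(\sigma)|<2^{-a-1}u$ is at most $|\Sigma|\,2^{-(a+1)n}\le2^{-n/2}$.

Now fix $\mathcal S$, producing a state $\sigma$ for which $F=F(\sigma)$ has at least $2^{-a-1}u$ keys. Call a list entry *hard* if it lies in $F$. At least $4h$ hard entries are expected. By the Chernoff bound there are at least $2h$, except with probability $e^{-h/2}$. The list also avoids $\mathcal S$, except with probability $nt/u\le u^{-1/4}$.

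*Reachable states reject few keys of $F$.* For each $y\in F$, fix an $n$-set $\mathcal S_y\ni y$ that produces $\sigma$. Suppose the list avoids both $\mathcal S$ and $\mathcal S_y$. Then any sequence of lookups from the list takes the AMQ through the same states whichever of these two sets was inserted. All of these states accept $y$, because there are no false negatives.

The expected number of $y$ for which the list meets $\mathcal S_y$ is at most $u\cdot nt/u=nt$. By Markov's inequality, this number is at most $B=ntu^{1/8}$, except with probability $u^{-1/8}$. Call a local state *narrow* if it rejects at most $B$ keys of $F$. Outside the exceptional events, every local state that the attack can reach is narrow.

*Small narrow states reject few hard entries.* Whether a state is narrow does not depend on the list. A fixed narrow state rejects $k$ or more hard entries with probability at most
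$$(tB/u)^{\lceil k\rceil}\le u^{-k/8}=2^{-\ell}u^{-1/8}.$$
There are fewer than $2^{\ell+1}$ local states of at most $\ell$ bits. So, except with probability $2u^{-1/8}$, every narrow one rejects fewer than $k$ hard entries.

*The list survives.* Fix a list for which no exceptional event occurs. Consider the steps at which $\mathbf L$ has at most $\ell$ bits and at least $h$ hard entries remain. Each such step discards a hard entry with probability at most $k/h$. Since $h\ge6Tk/h$, inequality (1) shows that these steps discard fewer than $h$ hard entries, except with probability $2^{-h}$. In a small run, more than $h$ hard entries then remain throughout, and the attack succeeds. ∎

*Proof of Theorem 5.* Take
$$a=\tfrac13\min\{\log n,\log\log u\},\qquad \ell=an,\qquad t=n,\qquad T=\lceil2/(1-\varepsilon)\rceil\, n,$$
and let $\Sigma$ consist of the states with at most $an$ bits. Then $nt^2\le u^{3/4}$ and $h\ge n^{2/3}/8$. Since $4^a=\min\{n,\log u\}^{2/3}$,
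$$\frac{kT}{h^2}=O\!\left(4^a\Bigl(\frac a{\log u}+\frac1n\Bigr)\right)=o(1).$$

So Lemma 12 applies for every $\rho$ once $n$ is large. If the state stays within $an$ bits with probability $p$, the attack succeeds with probability at least $p-O(n^{-1/2})$. As $1-t/T\ge(1+\varepsilon)/2$, inequality (3) gives $p\le\frac{2\varepsilon}{1+\varepsilon}+o(1)$.

Suppose finally that the bound $\varepsilon$ holds conditionally for each lookup. Success requires at least $(1+\varepsilon)T/2$ false positives in $T$ lookups. By Azuma's inequality this has probability $e^{-\Omega(n)}$, so $p=O(n^{-1/2})$. ∎

*Insertions must write.* The same lemma justifies the accounting of insertions in Section 3.

**Corollary 13.** *Let $u=n^6$ and fix $\varepsilon\le1/5$. Suppose an AMQ has sustained false-positive rate $\varepsilon$ and uses $O(n)$ local bits w.h.p. For large $n$, with probability at least $1/2$, it makes more than $cn$ updates to $\mathbf R$ while inserting a random $n$-set. Here $c>0$ depends only on the size of an update.*

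*Proof.* Take $a=\frac15\log n$, $\ell=O(n)$, $t=\lceil n^{3/2}\rceil$, and $T=2t$. Then $nt^2=O(n^4)$, $h^2=\Theta(n^{13/5})$, and $kT=O(n^{5/2})$, so the hypotheses of Lemma 12 hold.

Let $\Sigma$ be the set of states with at most $\ell$ local bits that are reachable with at most $cn$ remote updates. Given $\rho$, such a state is described by $\ell+O(cn\log n)$ bits, so $|\Sigma|\le2^{an}$ for small $c$. If the corollary failed, the attack would succeed with probability at least $1/2-o(1)$. Then (3) would give $\varepsilon\ge1/4-o(1)$, a contradiction. ∎

## 7 Additional Related Work

### 7.1 Adaptive Filters

*Broom filter.* The model and both theorems are due to Bender et al. [4]. We also take from them the gradual migration between two hash functions. A footnote in their lower bound mentions that an AMQ might answer Present at random to confuse the adversary. Lemma 9 puts that possibility to use.

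*Adaptive cuckoo filters.* Mitzenmacher, Pontarelli, and Reviriego [13] repair false positives by changing the fingerprint function. One of their variants ties that function to the slot, as we do. Kopelowitz, McCauley, and Porat [11] showed that these filters, which give each key a bounded number of choices, are not adaptive.

*Telescoping filter.* The closest construction to ours is that of Lee, McCauley, Singh, and Stein [12]. It moves a key to the next block of a long hash string after a false positive. The argument in Lemma 8, that a comparison is fresh or a known mismatch, appears in their analysis. That analysis covers insertions and queries, and bounds the expected space for a limited number of distinct queries. We attach the counter to the bucket instead of the key, so it survives deletions.

*Adaptive quotient filter.* Wen et al. [15] give a practical filter that lengthens fingerprints. It never forgets a repair, so its space grows with the number of false positives.

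### 7.2 Techniques

*Upper bound.* Giving later keys longer fingerprints, so that the error probabilities form a convergent series, follows the idea of scalable Bloom filters [1]. An exact overflow table is used in backyard hashing [2] and in [4]. Lemma 10 is a layered induction in the style of Azar et al. [3]. The recent prefix-coded arrays of Blelloch et al. [5] are a stronger alternative to Fact 4, which we do not need.

*Lower bound.* The first step of Lemma 12 is the counting argument of Carter et al. [7], in the form used by Naor and Yogev [14]. The witnesses $\mathcal S_y$ and the idea of requerying the surviving keys come from [4], whose bound generalizes one of Chazelle et al. [8]. Querying in random order replaces the analysis of rounds in [4], and the union bound over narrow states replaces their count of repaired sets.

## Appendix A: Storing Variable-Length Strings

Fact 4 is due to Jansson, Sadakane, and Sung [10]. We include a proof for completeness.

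*Proof of Fact 4.* Divide the array into segments of $w^4$ strings. In each segment keep $O(w)$ stacks, one for each possible length. A stack entry is a string together with its $O(\log w)$-bit index in the segment, so all entries of a stack have the same size. A directory gives each string's length and stack position in $O(\log w)$ bits.

To replace a string, overwrite its entry with the top entry of its stack and pop that stack. Then push the new value on the stack for its length. At most two directory entries change.

Store the stacks in pages of $w^3$ bits, drawn from a common free list. A stack has $O(w^5)$ bits and hence $O(w^2)$ pages. A fixed page table of $O(w^3)$ bits therefore gives constant-time access to it. Each stack also wastes at most one page. These costs total $O(w^4)$ bits per segment, and the indices and directory add $O(\log w)$ bits per string. ∎
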